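\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Minimax rates for mixed fractional stable processes\\ observed at high frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider a sum of independent linear fractional stable motions, some of which may be Gaussian, observed at $n$ points with mesh $n^{-\rho}$. Outside an explicit null set of parameters, we determine the exponent of the local minimax rate for every parameter, any number of components and every $\rho\ge0$. The exponents are given by a fixed-point equation. For every non-Gaussian component other than the dominant one, they are strictly better than those in the general theorem of Mies and Podolskij. No separation condition on the Hurst parameters is needed if the time span grows polynomially, or if it is fixed and there is no Gaussian component. The lower bound finds a Gaussian noise hidden in the small jumps. The estimator reaches this noise level by removing the large jumps scale by scale.
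\end{abstract}

\section{Introduction}

\subsection{Overview}

For $H\in(0,1)$ and $\beta\in(0,2]$, the linear fractional stable motion (lfsm) is
\[
Y_t^{H,\beta}=\int_\R\big[(t-s)_+^{d}-(-s)_+^{d}\big]\,dZ_s,\qquad d=H-\tfrac1\beta,
\]
where $Z$ is a L\'evy process with $\E e^{ivZ_1}=e^{-|v|^\beta}$. We study the mixture
\[
X_t=\sum_{j=1}^q b_jY_t^{H_j,\beta_j},\qquad b_j>0,
\]
driven by independent processes $Z^1,\dots,Z^q$ and observed at the times $k\Delta_n$, $0\le k\le n$. Here $\Delta_n=n^{-\rho}$ and $\rho\ge0$.

Mies and Podolskij \cite{MP} constructed asymptotically normal estimators for this model. Put $H_{\min}=\min_jH_j$. Up to logarithms, their Theorem 3.1 recovers component $j$ at the rate $n^{\rho\beta_j(H_j-H_{\min})-1/2}$, so it requires
\begin{equation}\label{eq:MP}
H_j<H_{\min}+\frac1{2\rho\beta_j}.
\end{equation}
Their Theorem 3.2 does better in a four-component model with a dominant Gaussian part. They leave open whether these rates and conditions are sharp. They expect \eqref{eq:MP} to be unnecessary when $\rho<1$, and when $\rho=1$ and all components are non-Gaussian with continuous paths.

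We find the sharp exponents. We attach to component $j$ an effective sample size $n^{\gamma_j}$ and prove that, when $\gamma_j>0$, the local minimax rate for its parameters is $n^{-\gamma_j/2}$, up to an arbitrarily small power of $n$. If $\beta_j<2$, the rate for the combination $d_j=H_j-1/\beta_j$ is $n^{-\gamma_j/\beta_j}$. When $\gamma_j\le0$, no polynomial rate is possible.

Two effects account for the gain. First, jumps of different components leave traces of different shapes, so they can be told apart. Second, a stable component becomes much smaller on coarse scales once its large jumps are removed. This uncovers jumps of other components, which can be removed in turn. The numbers $\gamma_j$ describe the end point of this process.

The result concerns exponents only. Unlike \cite{MP}, we obtain no limit distribution. We also exclude the parameters at which, among the non-Gaussian components, some $d_j$ or some difference $d_i-d_j$ is an integer.

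\subsection{Related work}

Apart from \cite{MP}, the closest results concern three submodels.

\medskip\noindent
(i) \textbf{A single lfsm.} Estimators based on power variations and characteristic functions are studied in \cite{DI,LP,MOP}. They rely on self-similarity, which the mixture lacks.

\medskip\noindent
(ii) \textbf{Gaussian mixtures.} The threshold $H_2-H_1=1/4$ is due to van Zanten \cite{vZ}. Optimal rates for related models are obtained in \cite{CDM}. Chong and Mies \cite{CM} prove local asymptotic normality for two fractional Brownian motions; see also \cite{CS}. In their settings these results are more precise than ours.

\medskip\noindent
(iii) \textbf{L\'evy mixtures.} Successive Blumenthal--Getoor indices are treated in \cite{AJ,Mies}. There all jumps have the same shape, and the model belongs to our exceptional set.

\medskip\noindent
Several of our tools are borrowed. The smooth thresholds, centred at their exact expectations, follow \cite{Mies,MP}. Our fixed-point equation is an analogue for exponents of the equation for Lewis weights \cite{Lewis}, whose contraction property is used in \cite{CP}. We represent stable vectors as conditionally Gaussian series, as in \cite{MaP}. The use of divided differences for colliding point sources is familiar from super-resolution \cite{BGY,BY}.

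\subsection{Outline of the paper}

Section \ref{sec:noise} defines the exponents and states two probabilistic results, a total variation bound and a reconstruction theorem. Section \ref{sec:est} contains the main theorem, the estimator and a comparison with \cite{MP}. Appendix \ref{app:A} proves a deterministic result on sparse recovery. All other proofs are in Appendix \ref{app:B}.

\subsection{Notation}

The index sets $\cG=\{j:\beta_j=2\}$ and $\cS=\{j:\beta_j<2\}$ are part of the model, and either may be empty. We use the coordinates $\theta_j=(b_j,H_j)$ for $j\in\cG$ and $\theta_j=(b_j,\beta_j,d_j)$ for $j\in\cS$. The parameter set $\Theta$ consists of all $\theta=(\theta_j)$ such that $H_j$ is strictly increasing on $\cG$, $d_j$ is strictly increasing on $\cS$, and
\begin{equation}\label{eq:nonres}
d_j\notin\Z,\qquad d_i-d_j\notin\Z\qquad(i,j\in\cS,\ i\ne j).
\end{equation}
We write $\bar d=\max(d,-1)$. For a sequence $\phi$ on $\Z$ we put $\wh\phi(\omega)=\sum_k\phi_ke^{-i\omega k}$. The Frobenius norm is $\|\cdot\|_F$, and $\succeq$ is the order on symmetric matrices. Constants $C$ depend only on $\rho$ and on a reference parameter $\theta^0$. Constants $c$ may also depend on tuning parameters, but not on $n$. Both may change between occurrences.

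\section{The effective noise level of a mixed stable process}\label{sec:noise}

We take $\Delta_n$ as the unit of time. By self-similarity, the observations are then
\[
X_k=\sum_j\sigma_jY_k^{H_j,\beta_j},\qquad \sigma_j=b_jn^{-\rho H_j},\qquad 0\le k\le n.
\]

\begin{definition}\label{def:profile}
For a continuous function $\Lambda:[0,1]\to\R$ and $j\in\cS$, put
\[
\tau_j=\min_{0\le s\le1}\{\Lambda(s)-\bar d_js\},\qquad
\ell_j=-\beta_j(\rho H_j+\tau_j),\qquad
L_j(s)=\tau_j+\tfrac12\ell_j+(\bar d_j+\tfrac12)s.
\]
For $j\in\cG$ put $L_j(s)=H_j(s-\rho)$. The \emph{noise profile} is the solution of
\begin{equation}\label{eq:fix}
\Lambda=\max_jL_j .
\end{equation}
The \emph{information exponents} are
\[
\gamma_j=1+\ell_j\quad(j\in\cS),\qquad
\gamma_j=\max_{0\le s\le1}\{1-s-4(\Lambda(s)-L_j(s))\}\quad(j\in\cG).
\]
We denote by $s_j$ the smallest point attaining the minimum in $\tau_j$ if $j\in\cS$, and the maximum in $\gamma_j$ if $j\in\cG$.
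\end{definition}

The line $L_j$, $j\in\cS$, depends on $\Lambda$ only through the term $(1-\beta_j/2)\tau_j$. Hence the right side of \eqref{eq:fix} is a contraction in the supremum norm. The profile therefore exists, is unique, and is continuous in $\theta$. It does not depend on the $b_j$.

The definition has the following interpretation. A jump of $\sigma_jZ^j$ of size $x$ contributes about $xh^{\bar d_j}$ to a wavelet coefficient at scale $h=n^s$. If the noise at this scale is $n^{\Lambda(s)}$, the jump is visible at some scale when $|x|>n^{\tau_j}$. Such jumps occur at rate $n^{\ell_j}$. The invisible ones add up to a noise of size $n^{L_j(s)}$.

\begin{proposition}\label{prop:gamma}
The following statements hold for any finite list of components, with or without \eqref{eq:nonres}.
\begin{enumerate}
\item[(i)] We have $\Lambda(0)=-\rho H_{\min}$ and $\gamma_j\le1-s_j$. Moreover, $\gamma_j\ge1-\rho\beta_j(H_j-H_{\min})$ for $j\in\cS$, and $\gamma_j\ge1-4\rho(H_j-H_{\min})$ for $j\in\cG$.
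\item[(ii)] If $\rho\le1$, then $\Lambda(\rho)\le0$ and $\gamma_j\ge1-\rho$ for all $j$.
\item[(iii)] Let $\rho=1$ and $H_\cG=\min_{j\in\cG}H_j$, with $\min\emptyset=\infty$. Then $\gamma_j>0$ if and only if $d_j<H_\cG$ when $j\in\cS$, and if and only if $H_j<H_\cG+1/4$ when $j\in\cG$.
\end{enumerate}
\end{proposition}

We now fix $\theta^0\in\Theta$ and compute all quantities of Definition \ref{def:profile} at $\theta^0$. Let $\epsilon\in[0,1]$, let $\eta>0$ be sufficiently small in terms of $\theta^0$, $\rho$ and $\epsilon$, and put
\[
\kappa=n^\epsilon,\qquad W=n^\eta.
\]
Let $U$ be the box in which $b_j\in[\eta,1/\eta]$ and all other coordinates are within $\eta$ of those of $\theta^0$. We write $x\lesssim y$ if $x\le W^Cy$ for large $n$, uniformly on $U$, and $x\approx y$ if $x\lesssim y\lesssim x$. Since $C$ does not depend on $\eta$, the factor $W^C$ is smaller than any prescribed positive power of $\kappa$ when $\epsilon>0$. Define
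\[
N(h)=\kappa\Big(\sum_jn^{2L_j(\log_nh)}\Big)^{1/2}\quad(h>0),\qquad h_j=\max(n^{s_j},W),
\]
and
\[
z_j=\kappa n^{\tau_j},\quad \lambda_j=\kappa^{-\beta_j^0}n^{\ell_j},\quad n_j=n\lambda_j\quad(j\in\cS),
\qquad n_j=\kappa^{-4}n^{\gamma_j}\quad(j\in\cG).
\]
Let $\beta_*=\min_{j\in\cS}\beta_j^0$, with $\beta_*=1$ if $\cS=\emptyset$. On $U$ we use the distance $D=D_\cG+D_\cS$, where
\[
D_\cG(\theta,\theta')=\sum_{j\in\cG}n_j^{1/2}|\theta_j-\theta_j'|,\qquad
D_\cS(\theta,\theta')=\sum_{j\in\cS}\Big(n_j^{1/2}|\theta_j-\theta_j'|+n_j^{1/\beta^0_j}|d_j-d_j'|\Big).
\]

For a rapidly decreasing real sequence $\phi$ with sum zero, put $X(\phi)=\sum_k\phi_kX_k$ and
\[
\|\phi\|_N^2=\int_{-\pi}^\pi|\wh\phi(\omega)|^2N(1/|\omega|)^2\,\frac{d\omega}{|\omega|}.
\]
Let $\Xi$ be a Gaussian sequence, independent of $X$, with $\Xi_0=0$ and $\Var\Xi(\phi)=\|\phi\|_N^2$. We realize $\Xi(\phi)$ by pairing a standard Gaussian white noise on $\Z$ with the sequence whose transform is $\sqrt{2\pi/|\omega|}\,N(1/|\omega|)\wh\phi(\omega)$. Put
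\[
\wt X=X+\Xi,\qquad \wt G=\Xi+\sum_{j\in\cG}\sigma_jY^{H_j,2}.
\]
The statistician can simulate $\Xi$, and so can compute $\wt X_0,\dots,\wt X_n$.

Fix a smooth $\chi\ge0$ supported in $[-1,1]$ with $\sum_m\chi(\cdot-m)=1$. For $j\in\cS$ with $h_j\le n/W^2$, and integers $m$ with $mh_j\in[n/3,2n/3]$, define the unobserved variables
\[
T_{j,m}=\sigma_j\Gamma(1+d_j)\int\chi(t/h_j-m)\,dZ^j_t .
\]

\begin{theorem}[Total variation bound]\label{thm:tv}
There is $C$ such that, uniformly over $\theta,\theta'\in U$ with $D(\theta,\theta')\le W^{-C}$, the laws under $\theta$ and $\theta'$ of each of the following vectors have total variation distance $o(1)$:
\begin{enumerate}
\item[(i)] $(X_k)_{1\le k\le n}$, provided that $\epsilon=0$ and $\theta=\theta^0$;
\item[(ii)] $(\wt G_k)_{1\le k\le n}$, $(\wt X_k)_{1\le k\le n}$, and $\big((\wt X_k)_{1\le k\le n},(T_{j,m}+z_j\xi_m)_m\big)$, where the $\xi_m$ are further independent standard normal variables.
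\end{enumerate}
\end{theorem}

For the second result, fix a real even Schwartz function $\psi\ne0$ whose Fourier transform $\wh\psi$ is supported in $1\le|\omega|\le2$. Put $\psi_{h,y}(k)=h^{-1}\psi((k-y)/h)$. Given a large number $A$, we say that an event holds \emph{with high probability} (w.h.p.) if it has probability at least $1-n^{-A}$, uniformly on $U$. A variable is \emph{negligible} if its modulus is w.h.p.\ at most $n^{-A}$.

The \emph{driving noise} consists of the increments of the $Z^j$ and the white noise generating $\Xi$. A variable is \emph{$(h,y)$-local} if, up to a negligible term, it is an odd function of the driving noise in $[y-CWh,y+CWh]$.

\begin{theorem}[Reconstruction]\label{thm:rec}
Let $\epsilon>0$ and let $A$ be arbitrary. There are functions $\wh T_{j,m}$, $\wh T'_{j,m}$, $\wh G_{h,y}$ of $\wt X_0,\dots,\wt X_n$, not depending on $\theta\in U$, with the following properties.
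\begin{enumerate}
\item[(i)] $\wh T_{j,m}$ and $\wh T'_{j,m}$ are $(h_j,mh_j)$-local, and w.h.p.
\[
|\wh T_{j,m}-T_{j,m}|+|\wh T_{j,m}'-d_jT_{j,m}|\lesssim z_j .
\]
\item[(ii)] For $W\le h\le n/W^2$ and $y\in[n/3,2n/3]$, the variable $\wh G_{h,y}$ is $(h,y)$-local, and
\[
\E\min\big\{1,\ |\wh G_{h,y}-\wt G(\psi_{h,y})|^2/N(h)^2\big\}\lesssim\kappa^{-\beta_*}.
\]
\end{enumerate}
\end{theorem}

\section{Estimation of the mixed fractional stable motion}\label{sec:est}

\subsection{Estimation at the minimax rate}\label{sec:minimax}

Put $\gamma_j^+=\max(\gamma_j,0)$. The following theorem is our main result.

\begin{theorem}\label{thm:main}
Let $\rho\ge0$, $\theta^0\in\Theta$ and $\delta>0$. With exponents computed at $\theta^0$, put
\[
r_{n,j}=n^{-\gamma_j^+/2},\qquad r_{n,j}'=n^{-\gamma_j^+/\beta_j^0}.
\]
\begin{enumerate}
\item[(i)] There are a neighbourhood $U$ of $\theta^0$, not depending on $n$, and estimators $\wh\theta_n$ such that
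\begin{equation}\label{eq:upper}
|\wh\theta_{n,j}-\theta_j|\le n^\delta r_{n,j}\quad(1\le j\le q),\qquad
|\wh d_{n,j}-d_j|\le n^\delta r_{n,j}'\quad(j\in\cS)
\end{equation}
with $\PP_\theta$-probability tending to one, uniformly in $\theta\in U$.
\item[(ii)] Let $(\vartheta,r_n)$ be one of the pairs $(b_j,r_{n,j})$ and $(H_j,r_{n,j})$ or, for $j\in\cS$, one of $(\beta_j,r_{n,j})$ and $(d_j,r'_{n,j})$. For every neighbourhood $V$ of $\theta^0$ and all estimators $\wh\vartheta_n$,
\[
\liminf_{n\to\infty}\ \sup_{\theta\in V}\ \PP_\theta\big(|\wh\vartheta_n-\vartheta|>n^{-\delta}r_n\big)\ge\tfrac12 .
\]
This remains true if the parameters of all other components are known.
\end{enumerate}
\end{theorem}

We describe the estimator. Call $j$ \emph{active} if $n_j>W^3$. Then $h_j\le n/W^3$ by Proposition \ref{prop:gamma}(i). Fix a smooth even function $g:\R\to[0,1]$ with $g=0$ on $[-1,1]$ and $g=1$ outside $[-2,2]$. For active $j\in\cS$ put
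\[
S_{j,a}=\sum_mg\Big(\frac{a\wh T_{j,m}}{\kappa z_j}\Big)\quad(a=1,2),\qquad P_j=n_j\kappa^{-\beta_j^0}.
\]
Let $\check d_j$ be the ratio $\wh T'_{j,m}/\wh T_{j,m}$ at an index maximizing $|\wh T_{j,m}|$, projected onto $[d_j^0-\eta,d_j^0+\eta]$. If the denominator vanishes, take $\check d_j=d_j^0$. For active $j\in\cG$ put
\[
Q_h=\sum_{y\in h\Z\cap[n/3,2n/3]}\cos\big(\wh G_{h,y}/N(h)\big),\qquad h=2^lh_j,\quad 0\le l<2q.
\]
With a sufficiently large $C$, call $\theta\in U$ \emph{compatible} if all these statistics satisfy
\begin{equation}\label{eq:compat}
\begin{gathered}
|\check d_j-d_j|<W^Cn_j^{-1/\beta_j^0},\qquad
|S_{j,a}-\E_\theta S_{j,a}|<W^C\sqrt{P_j},\\
|Q_h-\E_\theta Q_h|<W^C\sqrt{n/h}.
\end{gathered}
\end{equation}
The estimator is any compatible parameter, or $\theta^0$ if there is none. Its dependence on the simulated noise $\Xi$ is removed at the end of the proof.

\subsection{Estimation without localization}

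In the two situations singled out in \cite{MP}, the neighbourhood can be found from the data. We do not need continuity of the paths in the second one.

\begin{theorem}\label{thm:adapt}
Suppose that $\rho<1$, or that $\rho=1$ and $\cG=\emptyset$. Then all $\gamma_j$ are positive. For every compact $\mathbf K\subset\Theta$ and every $\delta>0$ there is one sequence of estimators such that, for each $\theta\in\mathbf K$, the bounds \eqref{eq:upper} hold with $\PP_\theta$-probability tending to one, with the exponents computed at $\theta$.
\end{theorem}

\subsection{Discussion}

Theorem 3.1 of \cite{MP} corresponds to the exponent $1-2\rho\beta_j(H_j-H_{\min})$ in place of $\gamma_j$. By Proposition \ref{prop:gamma}(i), the factor $2$ can always be removed for a non-Gaussian component. For $\rho=1$, Proposition \ref{prop:gamma}(iii) and Theorem \ref{thm:main} give the exact range in $\Theta$ in which a polynomial rate is possible.

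\medskip\noindent
\textbf{A dominant Gaussian component.} Let $\rho=1$ and $H_\cG=H_{\min}$. Convexity and Proposition \ref{prop:gamma} give $\Lambda(s)=H_{\min}(s-1)$. Table \ref{tab} compares the exponents in the four-component model of \cite{MP}. The threshold estimator proposed there has the optimal exponent for the Gaussian components and the first stable component, but not for the second.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l}
Component & \cite[Thm.\ 3.1]{MP} & \cite[Thm.\ 3.2]{MP} & Optimal\\ \hline\hline
Gaussian & $1-4x$ & $1-4x$ & $1-4x$\\
First stable & $1-2\beta_1x_1$ & $1-\beta_1x_1$ & $1-\beta_1x_1$\\
Second stable & $1-2\beta_2x_2$ & $1-2\beta_2x_2+\beta_1x_1$ & $1-\beta_2x_2$
\end{tabular}
\caption{The exponent $\gamma$ in the rate $n^{-\gamma/2}$, when positive. Here $x,x_1,x_2$ are the excesses of the Hurst parameters over $H_{\min}$, and $\beta_1x_1<\beta_2x_2$.}\label{tab}
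\end{table}

\noindent
\textbf{Two non-Gaussian components.} Let $\rho\le1$ and label the components so that $H_1<H_2$. Substitution in \eqref{eq:fix} gives $\gamma_1=1$ and
\[
\gamma_2=1-\frac{\rho(H_2-H_1)}{\max\{1/\beta_2,\ H_2-\bar d_1-1/2\}} .
\]
There is a phase transition at $d_2=\bar d_1+1/2$. Below it $s_2=0$. Above it $s_2=1-\gamma_2$, and the second component is best seen at an intermediate scale. For example, take $\rho=1$, $\beta_1=\beta_2=3/2$, $H_1=0.1$ and $H_2=0.9$. Condition \eqref{eq:MP} would require $H_2-H_1<1/3$, and even the largest increment of the second component is far smaller than a typical increment of the first. Nevertheless $\gamma_2=5/29$.

\medskip\noindent
We have not determined logarithmic factors or limit laws, nor the rates when \eqref{eq:nonres} fails. Outside the cases of Theorem \ref{thm:adapt}, our estimator needs a fixed neighbourhood of the true parameter. We make no claim about its computational cost.

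\appendix

\section{Recovery of sparse measures}\label{app:A}

Using the principal branch of the power, define the real function
\[
\Psi(t,d)=\frac1{2\pi}\int\wh\psi(\omega)e^{i\omega t}(-i\omega)^{-1-d}\,d\omega .
\]
It is smooth, and Schwartz in $t$ locally uniformly in $d$. For a finitely supported distribution $\nu$ on $\R^2$ and $x\in\Z$, put $\Psi\nu(x)=\nu(\Psi(\cdot-x,\cdot))$. Throughout this appendix, $\mathbb D\subset\R$ is a compact set in which no two points differ by a nonzero integer. The atoms below need not be separated.

\begin{lemma}\label{lem:interp}
If a signed measure $\nu$ consists of at most $R$ atoms in a fixed bounded rectangle, then
\[
|\nu(f)|\le c\|f\|_{C^{2R}}\max_{0\le a,b<R}|\nu(t^ad^b)|,
\]
where the norm is taken on the rectangle. The analogous bound holds on an interval.
\end{lemma}

\begin{proof}
Interpolate $f$ by Newton's formula on the product grid formed by the coordinates of the atoms. The interpolant has degree less than $R$ in each variable and agrees with $f$ at the atoms. Its coefficients are at most $c\|f\|_{C^{2R}}$, since divided differences are bounded by derivatives.
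\end{proof}

\begin{lemma}\label{lem:stab}
There is $c=c(R,\mathbb D)$ such that $|\nu(f)|\le c\|f\|_{C^{2R}(\R^2)}\|\Psi\nu\|_{\ell^2(\Z)}$ for every signed measure $\nu$ consisting of at most $R$ atoms in $\R\times\mathbb D$.
\end{lemma}

\begin{proof}
Put $F_\nu(\omega)=\nu\big(e^{i\omega t}(-i\omega)^{-1-d}\big)$. Parseval's identity gives $\|\Psi\nu\|^2=\pi^{-1}\int_1^2\wh\psi^2|F_\nu|^2$. Suppose that $\|f_k\|_{C^{2R}}\le1$ and $|\nu_k(f_k)|>k\|\Psi\nu_k\|$.

Along a subsequence, the $d$-coordinates of the atoms converge, and the atoms split into clusters such that time differences converge within a cluster and diverge between clusters. Let $t_k^\iota$ be the time of one atom of cluster $\iota$, and let $\nu_k^\iota$ be this cluster translated by $-t_k^\iota$. Normalize so that $\max_\iota\max_{a,b<R}|\nu_k^\iota(t^ad^b)|=1$.

By Lemma \ref{lem:interp}, $\nu_k(f_k)$ is bounded, so $\|\Psi\nu_k\|\to0$. The same lemma shows that, along a further subsequence, $\nu_k^\iota$ converges to a distribution $\nu^\iota$ with finite support in $\R\times\mathbb D$, and that $F_{\nu_k^\iota}\to F_{\nu^\iota}$ uniformly on $[1,2]$. By the normalization, some $\nu^\iota$ is nonzero. Since $F_{\nu_k}=\sum_\iota e^{i\omega t_k^\iota}F_{\nu_k^\iota}$, the Riemann--Lebesgue lemma gives
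\[
0=\lim_k\|\Psi\nu_k\|^2=\pi^{-1}\sum_\iota\int_1^2\wh\psi^2|F_{\nu^\iota}|^2.
\]
By analyticity, each $F_{\nu^\iota}$ vanishes on $(0,\infty)$.

Now $\nu^\iota$ is a finite combination of evaluations of $\partial_t^a\partial_d^b$ at points $(t,d)$. Such an evaluation contributes a nonzero multiple of
\[
e^{i\omega t}\,\omega^{a-1-d}\,(\log\omega-i\pi/2)^b .
\]
The assumption on $\mathbb D$ shows that $a-d$ determines $(a,d)$. These functions are therefore linearly independent. Indeed, divide a vanishing combination by its largest order of growth as $\omega\to\infty$. One obtains a nontrivial trigonometric sum tending to zero, which is impossible. Thus all $\nu^\iota$ vanish, a contradiction.
\end{proof}

Let $\mathcal M$ be the set of distributions
\[
\nu(f)=\sum_{a=1}^R\sum_{r=0}^Kx_{a,r}\,\partial_t^rf(t_a,d_a),\qquad d_a\in\mathbb D,\quad|x_{a,r}|\le n^B,
\]
where $R,K,B$ are fixed. Put $R'=4R(K+1)$ and $\Psi_W\nu=(\Psi\nu(x))_{|x|\le W}$.

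\begin{proposition}\label{prop:sparse}
Let $A$ be arbitrary and $n$ large. For every smooth $f$ supported in $|t|\le1$ with $\|f\|_{C^{R'}}\le1$, there is an odd function $F$, Lipschitz with constant $c$ in the Euclidean norm, such that $|F(\Psi_W\nu)-\nu(f)|\le n^{-A}$ for all $\nu\in\mathcal M$.
\end{proposition}

\begin{proof}
Approximating derivatives by finite differences extends Lemma \ref{lem:stab}, with the norm $C^{R'}$, to differences of elements of $\mathcal M$.

Let $\nu,\nu'\in\mathcal M$. Divide $[2,W]$ into $2R+1$ equal intervals. The interior of one of them contains none of the values $|t_a|,|t_a'|$. This gap splits $\nu-\nu'$ into an inner and an outer part, and only the inner part acts on $f$. The transform of the outer part is superpolynomially small for $|x|$ below the midpoint of the gap. The transform of the inner part is superpolynomially small in $\ell^2$ for $|x|$ above it. Applying the lemma to the inner part gives
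\[
|\nu(f)-\nu'(f)|\le c\|\Psi_W\nu-\Psi_W\nu'\|+n^{-A}.
\]
Following McShane \cite{McS}, set $F_0(v)=\inf_{\nu\in\mathcal M}\{\nu(f)+c\|v-\Psi_W\nu\|\}$. This function is $c$-Lipschitz and has the required accuracy. Since $\mathcal M=-\mathcal M$, we may take $F(v)=(F_0(v)-F_0(-v))/2$.
\end{proof}

\section{Proofs of the main results}\label{app:B}

\subsection{The noise profile}

All lines $L_j$ have slopes in $[-1/2,1)$.

\begin{proof}[Proof of Proposition \ref{prop:gamma}]
(i) For $j\in\cS$, the inequality $L_j(s_j)\le\Lambda(s_j)=\tau_j+\bar d_js_j$ gives $\ell_j\le-s_j$. For $j\in\cG$, the bound $\gamma_j\le1-s_j$ follows from $L_j\le\Lambda$.

Since $\ell_j\le0$, we have $\Lambda(0)\ge\tau_j\ge-\rho H_j$ for $j\in\cS$. Also $\Lambda(0)\ge L_j(0)=-\rho H_j$ for $j\in\cG$. If $\Lambda(0)=L_j(0)$ with $j\in\cS$, then $\tau_j\le\tau_j+\ell_j/2$, so $\ell_j=0$ and $\Lambda(0)=-\rho H_j$. Hence $\Lambda(0)=-\rho H_{\min}$. The lower bounds follow by taking $s=0$ in Definition \ref{def:profile}.

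(ii) Let $j\in\cS$. If $d_j\le-1$, then $\tau_j=\Lambda(0)$ and $\beta_jH_j<1$. Hence $\gamma_j\ge1-\rho$ and $L_j(\rho)\le0$, both strictly if $\rho>0$. If $d_j>-1$, then
\begin{equation}\label{eq:atrho}
L_j(\rho)=(1-\beta_j/2)(\tau_j+d_j\rho),\qquad \gamma_j=1-\rho-\beta_j(\tau_j+d_j\rho),
\end{equation}
and $\tau_j+d_j\rho\le\Lambda(\rho)$. The Gaussian lines vanish at $\rho$. So if $\Lambda(\rho)$ were positive, no line could attain it. Thus $\Lambda(\rho)\le0$. The bound on $\gamma_j$ follows from \eqref{eq:atrho}, and from the choice $s=\rho$ for $j\in\cG$.

(iii) The case $d_j\le-1$ has been covered. For the other $j\in\cS$, \eqref{eq:atrho} reads
\[
\gamma_j=\beta_j\max_s\{d_j(s-1)-\Lambda(s)\},\qquad L_j(1)=-(1/\beta_j-1/2)\gamma_j.
\]
If $\Lambda(1)<0$, then $\cG=\emptyset$ and all $\gamma_j>0$. Otherwise $\Lambda(1)=0$. Suppose that $\Lambda=L_j$ near $1$ with $j\in\cS$. The second identity gives $\gamma_j=0$. The first gives $\gamma_j>0$, because $L_j$ has slope $d_j+1/2$. This contradiction shows that $\Lambda(s)=H_\cG(s-1)$ near $1$. Since $\Lambda(s)\ge H_\cG(s-1)$ everywhere, both criteria follow.
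\end{proof}

Discretization will produce an additional type of jump, which we label $0$. Put $d_0=d_0^0=-1$, $z_0=N(1)$, $\lambda_0=\kappa^{-\beta_*}$ and $h_0=W$. The bounds on the slopes give
\begin{equation}\label{eq:N0}
N(h/y)\ge N(h)\min(y^{1/2},y^{-1})\qquad(h,y>0).
\end{equation}
For $i\in\cS\cup\{0\}$ and $1\le h\le n$, the definitions and Proposition \ref{prop:gamma}(i) give
\begin{align}
z_ih^{\bar d_i^0}&\le N(h),& z_i^2\lambda_ih^{2\bar d_i^0+1}&\le\kappa^{-\beta_*}N(h)^2,\label{eq:N1}\\
N(h_i)&\lesssim z_ih_i^{d_i^0},& \lambda_ih_i&\lesssim\kappa^{-\beta_*}.\label{eq:N2}
\end{align}
In \eqref{eq:N2} we used that $h_i=W$ when $d_i^0\le-1$. For $j\in\cS$ we also have $z_j\le z_0$, $\lambda_j\le\lambda_0$ and $(\sigma_j/z_j)^{\beta_j}\approx\lambda_j$.

\subsection{The sampled kernels}

Component $j$ contributes $\sigma_j\int V_{d_j}\phi\,dZ^j$ to $X(\phi)$, where $V_d\phi(t)=\sum_k\phi_k(k-t)_+^d$. Put $u(t)=\lfloor t\rfloor+1-t$. Let $\Phi_d(\omega,u)$ be the Abel sum of $\sum_{k\ge0}(k+u)^de^{i\omega(k+u)}$. The expansion of the Lerch function \cite[\S1.11, (8)]{Erd} states that, for $0<|\omega|<2\pi$ and $d\notin\{-1,-2,\dots\}$,
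\begin{equation}\label{eq:lerch}
\Phi_d(\omega,u)=\Gamma(1+d)(-i\omega)^{-1-d}+\sum_{r\ge0}\zeta(-d-r,u)\frac{(i\omega)^r}{r!}.
\end{equation}
Here $\zeta$ is the Hurwitz function. The power series equals $u^de^{i\omega u}$ plus the same series at $u+1$. Hence each of its $\omega$-derivatives is at most $c(1+u^d)$ for $|\omega|\le\pi$ and $0<u\le1$. Since $\wh\phi(\omega)=O(|\omega|)$ and $d<1/2$, Fourier inversion and dominated convergence give
\begin{equation}\label{eq:V}
V_d\phi(t)=\frac1{2\pi}\int_{-\pi}^\pi\wh\phi(\omega)e^{i\omega t}\Phi_d(\omega,u(t))\,d\omega .
\end{equation}
For $j\in\cG$, the contribution to $\Var X(\phi)$ is $\int_{-\pi}^\pi|\wh\phi|^2f_j$, where
\begin{equation}\label{eq:spec}
f_j(\omega)=\sigma_j^2\,\pi^{-1}\Gamma(H_j+\tfrac12)^2\sum_{m\in\Z}|\omega+2\pi m|^{-1-2H_j}.
\end{equation}

Choose $p_j,p_j'$ with $\max(0,-d_j^0)<p_j<1/\beta_j^0<p_j'<1-d_j^0$, and put $a_j(t)=u(t)^{-p_j}$. Let $w_j(t)=a_j(t)$ for $|t|\le n$, $w_j(t)=|t/n|^{-p_j'}$ for $t<-n$, and $w_j(t)=0$ for $t>n$. Then $\int w_j^p\le cn$ for all $p$ near $\beta_j^0$.

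\begin{lemma}\label{lem:lev}
Let $\phi$ have sum zero and support in $\{0,\dots,n\}$, with $\|\phi\|_N=1$. For $j\in\cS$ and $|d-d_j^0|\le\eta$,
\begin{equation}\label{eq:lev}
|V_d\phi(t)|+|\partial_dV_d\phi(t)|\lesssim w_j(t)/z_j .
\end{equation}
Moreover, $|\wh\phi(\omega)|^2\le cn|\omega|/N(1/|\omega|)^2$ for $1/n\le|\omega|\le\pi$, and $|\wh\phi(\omega)|\le cn|\omega|/N(n)$ for $|\omega|\le1/n$.
\end{lemma}

\begin{proof}
For a finitely supported sequence $v$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:dual}
\Big|\sum_k\phi_kv_k\Big|^2\le\int_{-\pi}^\pi|\wh v(\omega)|^2\,|\omega|\,N(1/|\omega|)^{-2}\,d\omega.
\end{equation}
Call $v_k=f((k-t)/h)$ a bump at scale $h\ge1$ if $f$ lies in a fixed bounded subset of $C_c^\infty$. Summation by parts gives $|\wh v(\omega)|\le ch(1+h|\omega|)^{-3}$. By \eqref{eq:N0} and \eqref{eq:dual}, a bump satisfies $|\sum_k\phi_kv_k|\le c/N(h)$.

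Let $|t|\le n$. A dyadic partition of unity writes $(k-t)_+^d$, for $0\le k\le n$, as a single spike of height at most $ca_j(t)$ plus $O(\log n)$ terms. Each term is $h^d$ times a bump at a scale $h\le4n$. So \eqref{eq:N1} gives the bound on $V_d\phi$.

Let $t<-n$, and take a smooth $\varrho$ equal to one on $[0,1]$ and supported in $(-1/2,3/2)$. Since $\phi$ has sum zero, we may replace the kernel by $[(k-t)^d-|t|^d]\varrho(k/n)$. This is $n|t|^{d-1}$ times a bump at scale $n$, and \eqref{eq:N1} applies again. In both cases, differentiation in $d$ only adds logarithmic factors.

For $|\omega|\le1/n$, the sequence $(e^{-i\omega k}-1)\varrho(k/n)$ is $n|\omega|$ times a bump at scale $n$. For $|\omega|\ge1/n$, apply \eqref{eq:dual} to $e^{-i\omega k}\varrho(k/n)$. At distance $x$ from $-\omega$ on the circle, its transform is at most $cn(1+nx)^{-3}$. By \eqref{eq:N0}, the weight in \eqref{eq:dual} there is at most $(1+nx)^3$ times its value at $\omega$. Integration gives the remaining bound.
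\end{proof}

\subsection{The total variation bound}

We use two known inequalities. First, the total variation distance between $\mathcal N(0,\Sigma)$ and $\mathcal N(0,\Sigma')$ is at most $\frac32\|\Sigma^{-1/2}(\Sigma'-\Sigma)\Sigma^{-1/2}\|_F$; see \cite{DMR}. Second, consider a sum of independent positive semidefinite $n\times n$ matrices of norm at most $r$, and suppose that its mean is the identity. Then its smallest eigenvalue is below $1/2$ with probability at most $ne^{-1/(8r)}$; see \cite[Theorem 1.1]{Tropp}. By Bernoulli approximation, this also holds for sums over a Poisson process of finite intensity.

\begin{proof}[Proof of Theorem \ref{thm:tv}]
\underline{Conditioning.} Each vector in the theorem is a Gaussian vector, with covariance $\Sigma_G$ say, plus $\sum_{j\in\cS}\sigma_j\int\mathbf k_j(t)\,dZ^j_t$. For each $j$, let $(t_k,y_k)$ be an independent Poisson process on $\R\times(0,\infty)$ with Lebesgue intensity. Comparing characteristic functions shows that the $j$th term has the law of $\sum_k\xi_k'v_k$, where the $\xi_k'$ are independent standard normal variables and
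\[
v_k=x_k\mathbf k_j(t_k),\qquad x_k=\sqrt2\,\Gamma(1-\beta_j/2)^{-1/\beta_j}\sigma_jy_k^{-1/\beta_j}.
\]
Given the Poisson points, the vector is Gaussian with covariance $\Sigma=\Sigma_G+\sum v_kv_k^T$, the sum running over all components. We use the same points under $\theta'$ and mark the corresponding objects by primes.

Let $\Sigma_N$ be the matrix of the form $\|\cdot\|_N^2$. If the coordinates $T_{j,m}+z_j\xi_m$ are present, extend it by the block $z_j^2I$. These coordinates add at most two nonzero entries to $\mathbf k_j(t)$, and only for $t\in[0,n]$. So \eqref{eq:lev} gives in all cases
\begin{equation}\label{eq:lev2}
\|\Sigma_N^{-1/2}\mathbf k_j(t)\|+\|\Sigma_N^{-1/2}\partial_d\mathbf k_j(t)\|\lesssim w_j(t)/z_j.
\end{equation}

\underline{A lower bound for $\Sigma$.} We claim that
\begin{equation}\label{eq:floor}
\PP(\Sigma\succeq W^{-C}\Sigma_N)\to1.
\end{equation}
In case (ii), $\Sigma\succeq\Sigma_N$ by construction. Consider case (i) and let $d=d_j^0$, $j\in\cS$. We have
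\[
\int_{1/2}^1|\Phi_d(\omega,u)|^2\,du\ge c|\omega|^{-2-2\bar d}\qquad(0<|\omega|\le\pi).
\]
Near zero this follows from \eqref{eq:lerch}, using $\zeta(-d,u)>0$ if $d<-1$. Elsewhere the left side is continuous and positive, because $\Phi_d$ is analytic in $u>0$ and $\Phi_d(\omega,u)-\Phi_d(\omega,u+1)=u^de^{i\omega u}$. Applying Parseval's identity to \eqref{eq:V} for fixed $u$ yields
\[
\int_{u(t)\ge1/2}|V_d\phi(t)|^2\,dt\ge c\int_{-\pi}^\pi|\wh\phi(\omega)|^2|\omega|^{-2-2\bar d}\,d\omega.
\]

Let $J=W^{C_1}$. Keep only the points with $u(t_k)\ge1/2$ and $z_j/(2J)\le x_k\le z_j/J$. They occur at a rate of order $\lambda_jJ^{\beta_j}$. Let $\bar\Sigma$ be $\Sigma_G$ plus the mean of their contribution. The last display and \eqref{eq:spec} give $\bar\Sigma\succeq cJ^{\beta_*-2}\Sigma_N$. This persists when the $t_k$ are restricted to a sufficiently large bounded interval.

By \eqref{eq:lev2}, each retained point satisfies $\|\bar\Sigma^{-1/2}v_k\|^2\le W^CJ^{-\beta_*}$, with $C$ independent of $C_1$. This is at most $1/W$ for large $C_1$. Split $\Sigma_G$ into small deterministic summands and apply the matrix inequality. We obtain $\Sigma\succeq\bar\Sigma/2$ with probability at least $1-ne^{-W/8}$, which proves \eqref{eq:floor}.

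\underline{The stable parameters.} Let $E$ be the matrix with columns $\Sigma^{-1/2}(v_k'-v_k)$. Since $\sum v_kv_k^T\preceq\Sigma$, on the event in \eqref{eq:floor} we have
\begin{equation}\label{eq:frob}
\|\Sigma^{-1/2}(\Sigma'-\Sigma)\Sigma^{-1/2}\|_F\le W^C\|\Sigma_N^{-1/2}(\Sigma_G'-\Sigma_G)\Sigma_N^{-1/2}\|_F+2\|E\|_F+\|E\|_F^2 .
\end{equation}
Write $v_k'-v_k=e_kv_k+x_k'(\mathbf k_j'-\mathbf k_j)(t_k)$ with $e_k=x_k'/x_k-1$. The mean value theorem gives $|e_k|\lesssim|\theta_j-\theta_j'|(y_k^{C\eta}+y_k^{-C\eta})$. Also $\|\Sigma^{-1/2}v_k\|\le1$. By \eqref{eq:lev2}, the contribution of the terms $e_kv_k$ to $\|E\|_F^2$ is bounded on our event by a variable with mean
\[
\lesssim|\theta_j-\theta_j'|^2\iint(y^{C\eta}+y^{-C\eta})\min\Big\{1,\frac{\sigma_j^2w_j(t)^2}{z_j^2y^{2/\beta_j}}\Big\}\,dy\,dt\lesssim n_j|\theta_j-\theta_j'|^2\le D^2.
\]
The contribution of the other terms is bounded there by a Poisson sum $\Pi$ with
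\[
\E\min(1,\Pi)\lesssim\iint\min\Big\{1,\frac{(\sigma_j'|d_j-d_j'|w_j(t))^2}{z_j^2y^{2/\beta_j'}}\Big\}\,dy\,dt\lesssim n_j|d_j-d_j'|^{\beta_j'}\lesssim D^{\beta_j'}.
\]

\underline{The Gaussian parameters.} For $j\in\cG$, \eqref{eq:spec} gives
\[
|f_j-f_j'|(\omega)\lesssim|\theta_j-\theta_j'|\,\bar f(\omega),\qquad
\bar f(\omega)=n^{-2\rho H_j^0}|\omega|^{-1-2H_j^0}\max\{1,(n|\omega|)^{-3\eta}\}.
\]
If $-M\preceq M'\preceq M$, then $\|M'\|_F\le\|M\|_F$, because $\operatorname{tr}[(M-M')(M+M')]\ge0$. So it suffices to bound the form $\int|\wh\phi|^2\bar f$, normalized by $\Sigma_N$.

Put $r(h)=n^{-2\rho H_j^0}h^{2H_j^0}/N(h)^2$. For dyadic $h\le n$, the frequencies $1/h\le|\omega|\le\pi/h$ give a matrix of operator norm at most $cr(h)$. By Lemma \ref{lem:lev}, its trace is at most $cr(h)n/h$. Its Frobenius norm is therefore at most $cr(h)\sqrt{n/h}\le cn_j^{1/2}$, by the definition of $\gamma_j$. The frequencies $|\omega|\le1/n$ give a matrix of trace at most $cr(n)\le cn_j^{1/2}$, again by Lemma \ref{lem:lev}. Thus the first term on the right of \eqref{eq:frob} is $\lesssim D_\cG$.

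If $D\le W^{-C}$ with $C$ large, the left side of \eqref{eq:frob} therefore tends to zero in probability. Apply the Gaussian inequality conditionally and integrate over the Poisson points.
\end{proof}

\subsection{Reconstruction}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
We use at most $n^C$ events, and compose at most $C$ layers of maps with Lipschitz constants at most $n^C$. The exponent $A$ in each step can be made arbitrarily large by choosing $K,R,B$ large, and this does not affect $C$. Exceptional events and negligible terms may therefore be added freely. All coefficients used below are centred within $Cn/W$ of $[n/3,2n/3]$.

\underline{Step 1: wavelet coefficients.} Let $W\le h\le n/W^2$. Poisson summation gives $\wh{\psi_{h,y}}(\omega)=\wh\psi(h\omega)e^{-i\omega y}$ on $[-\pi,\pi]$. Integration by parts in \eqref{eq:V} shows that, for every $M$,
\[
|V_{d_j}\psi_{h,y}(t)|\le c\,a_j(t)h^{\bar d_j}(1+|t-y|/h)^{-M}.
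\]
The weights representing $\Xi(\psi_{h,y})$ decay equally fast, since $N^2$ is a sum of powers. Thus $\wt X(\psi_{h,y})$ and $\wt G(\psi_{h,y})$ are $(h,y)$-local. A small moment of $\wt X_k$ grows at most polynomially in $n$ and $|k|$. So the terms with $k\notin[0,n]$ are negligible, and we may treat $\wt X(\psi_{h,y})$ as observed. Also $|\wt G(\psi_{h,y})|\lesssim N(h)$ w.h.p.

For smooth $f(t,d)$ define
\begin{align*}
\mu_j(f)&=\sigma_j\Gamma(1+d_j)\int f(t,d_j)\,dZ_t^j\qquad(j\in\cS),\\
\mu_0(f)&=\sum_{j\in\cS}\sigma_j\int\sum_{r=0}^K\frac{\zeta(-d_j-r,u(t))}{r!}\,\partial_t^rf(t,-1)\,dZ_t^j,
\end{align*}
and put $k_{h,y}(t,d)=h^d\Psi((t-y)/h,d)$. Truncate the series in \eqref{eq:lerch} at $r=K$. The resulting error in \eqref{eq:V} is at most $ca_j(t)h^{-K-2}(1+|t-y|/h)^{-M}$. Since $h\ge W$, for large $K$ we obtain
\begin{equation}\label{eq:decomp}
\wt X(\psi_{h,y})=\wt G(\psi_{h,y})+\sum_{i\in\cS\cup\{0\}}\mu_i(k_{h,y})+\text{a negligible term}.
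\end{equation}
The contribution of the times $|t-y|\ge Wh/2$ to $\mu_i(k_{h,y})$ is negligible as well.

\underline{Step 2: large and small jumps.} Call a jump of $\sigma_jZ^j$ of size $x$ at time $t$ \emph{large} if $|x|a_j(t)>z_j$. Let $i\in\cS\cup\{0\}$. Suppose that $f$ is supported in a time interval of length $L\ge1$, and that $|\partial_t^rf(t,d_i)|\le1$ for $r\le K$.

The function $a_j^{\beta_j}$ is periodic and locally integrable. Hence the expected number of large jumps entering $\mu_i(f)$ is $\lesssim\lambda_iL$. The remaining jumps form a symmetric Poisson integral with jumps at most $cz_i$ and variance $\lesssim z_i^2\lambda_iL$. For $i=0$ we use here that $z_j\le z_0$ and $\lambda_j\le\lambda_0$. Consequently
\begin{equation}\label{eq:trunc}
\E\min\{1,\mu_i(f)^2/z_i^2\}\lesssim\lambda_iL .
\end{equation}
If $\lambda_iL\lesssim1$, Bernstein's inequality shows that the small jumps contribute $\lesssim z_i$ w.h.p.

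\underline{Step 3: the induction hypothesis.} Order the types by putting $0$ first and then $\cS$ by increasing $d_j^0$. The scales $h_i$ are nondecreasing in this order, by the definition of $s_i$. Let $I_i=[d_i^0-2\eta,d_i^0+2\eta]$. By \eqref{eq:nonres}, these intervals are disjoint and $\mathbb D=\bigcup_iI_i$ satisfies the assumption of Appendix \ref{app:A}. Put
\[
\|f\|_i=\max_{a+b\le R'}\ \sup_{t\in\R,\,d\in I_i}h_i^a\,|\partial_t^a\partial_d^bf(t,d)| .
\]
We prove the following by induction over the types with $h_i\le n/W^2$. For every $f$ supported in $|t-y|\le h_i$ with $\|f\|_i\le n^C$, there is an $(h_i,y)$-local statistic $\wh\mu_i(f)$ such that
\begin{equation}\label{eq:ind}
|\wh\mu_i(f)-\mu_i(f)|\lesssim z_i\|f\|_i\qquad\text{w.h.p.}
\end{equation}

\underline{Step 4: removing one type.} Suppose that \eqref{eq:ind} holds for $i$, and let $h_i\le h\le n/W^2$. For $|mh_i-y|\le Wh$ put $f_m=\chi(t/h_i-m)k_{h,y}$. Then $\|f_m\|_i\lesssim h^{\bar d_i^0}$, so the error in \eqref{eq:ind} is at most $e=W^Cz_ih^{\bar d_i^0}$. Let $\operatorname{soft}(x)=\operatorname{sign}(x)(|x|-2e)_+$ and define the $(h,y)$-local statistic
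\[
J_i(h,y)=\sum_m\operatorname{soft}(\wh\mu_i(f_m)).
\]
Up to a negligible term, the residual $E_i=\mu_i(k_{h,y})-J_i(h,y)$ is the sum of the variables $r_m=\mu_i(f_m)-\operatorname{soft}(\wh\mu_i(f_m))$. W.h.p.,
\[
|r_m|\le3\min\{|\mu_i(f_m)|,e\}.
\]
Indeed, the subtracted term vanishes if $|\mu_i(f_m)|\le e$, and $|r_m|\le3e$ in any case.

Replace $\wh\mu_i(f_m)$ by the odd function of the nearby noise that approximates it, and clip $r_m$ at the displayed bound. This changes $r_m$ negligibly. The new variables are bounded by $3e$ and are $CW$-dependent. They are odd functions of a symmetric noise, and hence centred. By \eqref{eq:trunc} and \eqref{eq:N1}, their variances sum to
\[
\lesssim\frac h{h_i}\,e^2\lambda_ih_i\lesssim\kappa^{-\beta_*}N(h)^2,
\]
and $e\lesssim N(h)$. Split them into $CW$ classes of independent variables and apply Bernstein's inequality in each class. We obtain
\begin{equation}\label{eq:clean}
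|E_i|\lesssim N(h)\ \text{ w.h.p.},\qquad \E\min\{1,E_i^2/N(h)^2\}\lesssim\kappa^{-\beta_*}.
\end{equation}

\underline{Step 5: the induction step.} Suppose that \eqref{eq:ind} holds for the types preceding $j$; this is vacuous for $j=0$. Put $h=h_j$ and form the vector
\[
v_x=\wt X(\psi_{h,y+hx})-\sum_{i\text{ before }j}J_i(h,y+hx),\qquad x\in\Z,\ |x|\le W.
\]
Call $j$ and all later types \emph{remaining}. They satisfy $\lambda_ih\le\lambda_ih_i\lesssim\kappa^{-\beta_*}$. Define a distribution $\nu$ as follows: $\nu(f_*)$ is the contribution of the large jumps in $|t-y|\le2Wh$ to
\[
\sum_{i\text{ remaining}}\mu_i\big(h^df_*((t-y)/h,d)\big).
\]
The number of these jumps is Poisson with mean at most $W^C\kappa^{-\beta_*}\le\kappa^{-\beta_*/2}$, and their sizes have polynomial tails. So $\nu\in\mathcal M$ w.h.p.\ if $R$ and $B$ are large. By Step 2 and \eqref{eq:N1}, the small jumps of the remaining types contribute $\lesssim N(h)$ to $v_x$. Together with \eqref{eq:decomp} and \eqref{eq:clean}, this gives
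\[
\|v-\Psi_W\nu\|\lesssim N(h)\qquad\text{w.h.p.}
\]

Let $\varrho_j$ be smooth, supported in the interior of $I_j$, and equal to one within $\eta$ of $d_j^0$. Put $f_*(t,d)=\varrho_j(d)h^{-d}f(y+ht,d)$, so that $\|f_*\|_{C^{R'}}\lesssim h^{-d_j^0}\|f\|_j$. Take $F$ from Proposition \ref{prop:sparse} for $f_*$, rescaled by this norm, and set $\wh\mu_j(f)=F(v)$. This statistic is $(h,y)$-local, because $F$ is odd and Lipschitz. By \eqref{eq:N2}, w.h.p.
\[
|\wh\mu_j(f)-\nu(f_*)|\lesssim N(h)h^{-d_j^0}\|f\|_j\lesssim z_j\|f\|_j .
\]
Now $\nu(f_*)$ is exactly the contribution of the large jumps to $\mu_j(f)$. The small jumps contribute $\lesssim z_j\|f\|_j$ by Step 2. This proves \eqref{eq:ind}.

\underline{Step 6: conclusion.} For (i), apply \eqref{eq:ind} to $\chi(t/h_j-m)$ and to $d\,\chi(t/h_j-m)$. For (ii), put
\[
\wh G_{h,y}=\wt X(\psi_{h,y})-\sum_{i:\,h_i\le h}J_i(h,y).
\]
In \eqref{eq:decomp}, the types with $h_i\le h$ are controlled by \eqref{eq:clean}. The others have $\lambda_ih\lesssim\kappa^{-\beta_*}$ and are controlled by \eqref{eq:trunc} and \eqref{eq:N1}.
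\end{proof}

\subsection{The minimax rates}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Take $\epsilon=0$. Obtain $\theta'$ from $\theta^0$ by changing one coordinate so that $\vartheta$ changes by $3n^{-\delta}r_n$. For $\vartheta=H_j$ with $j\in\cS$, we change $\beta_j$ and keep $d_j$ fixed. Then $D(\theta^0,\theta')\le cn^{-\delta}$. For small $\eta$, Theorem \ref{thm:tv}(i) shows that the two laws of the data have total variation distance $o(1)$. No estimate is within $n^{-\delta}r_n$ of both values of $\vartheta$. The two error probabilities therefore sum to at least $1-o(1)$.
\end{proof}

For the upper bound we must control how the bias of the reconstruction depends on $\theta$. The next lemma does this without computing the bias.

\begin{lemma}\label{lem:chain}
Let $F$ be a function, not depending on $\theta$, of one of the vectors in Theorem \ref{thm:tv}(ii). If $\Var_\theta F\le v^2$ on $U$, then
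\[
|\E_\theta F-\E_{\theta'}F|\lesssim(1+D(\theta,\theta'))\,v .
\]
The same holds for functions of $(\wt X_k,\wt G_k)_{1\le k\le n}$ if $\theta_j=\theta_j'$ for all $j\in\cS$.
\end{lemma}

\begin{proof}
Divide the segment from $\theta$ to $\theta'$ into $\lceil W^CD\rceil$ steps, along each of which the total variation distance is at most $1/2$. At each point, $F$ is within $3v$ of its mean with probability at least $8/9$. The two intervals belonging to consecutive points must therefore meet, so the means differ by at most $6v$. In the last case, $\wt X-\wt G$ is independent of $\wt G$ and its law is constant along the segment.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Take $\epsilon=\min(\delta/4,1)$. For two parameters $\theta,\theta'\in U$, let $\Delta$ denote the difference of a quantity between them.

\underline{The exponents $d_j$.} Let $j\in\cS$ be active. The $T_{j,m}$ with even $m$ are independent stable variables with scale of order $\sigma_jh_j^{1/\beta_j}$, and their number is of order $n/h_j$. With probability tending to one,
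\[
\max_m|T_{j,m}|\ge\sigma_jn^{1/\beta_j}/W\approx z_jn_j^{1/\beta_j^0}.
\]
If $n_j\ge W^C$ with $C$ large, Theorem \ref{thm:rec}(i) now gives $|\check d_j-d_j|\lesssim n_j^{-1/\beta_j^0}$. Otherwise this bound is trivial.

\underline{The counts.} Put
\[
S^0_{j,a}=\sum_mg\Big(\frac{a(T_{j,m}+z_j\xi_m)}{\kappa z_j}\Big),\qquad
p=\Big(\frac{\sigma_j|\Gamma(1+d_j)|}{\kappa z_j}\Big)^{\beta_j}h_j\int\chi^{\beta_j}.
\]
Then $p\to0$ by \eqref{eq:N2}, and $Mp\approx P_j$, where $M$ is the number of summands. Since $g$ vanishes near zero, corresponding summands of $S_{j,a}$ and $S_{j,a}^0$ differ w.h.p.\ by $\lesssim\kappa^{-1}\mathbf 1\{|T_{j,m}|>\kappa z_j/4\}$. The indicator has mean at most $cp$. The summands are bounded and, up to negligible terms, $CW$-dependent. Hence
\begin{equation}\label{eq:varS}
\Var S_{j,a}\lesssim P_j,\qquad\Var(S_{j,a}-S_{j,a}^0)\lesssim\kappa^{-2}P_j.
\end{equation}

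Write $1-g(ax)=\int e^{ivx}g_a(v)\,dv$ with a Schwartz function $g_a$. Then $\E S_{j,a}^0=Mm_a(p,\beta_j)$, where
\[
m_a(p,\beta)=\int g_a(v)\big(1-e^{-p|v|^\beta-v^2/(2\kappa^2)}\big)\,dv.
\]
We have $\int g_a(v)|v|^\beta\,dv=a^\beta I(\beta)$. By the L\'evy--Khintchine formula, $I(\beta)$ is a positive multiple of $\int g(x)|x|^{-1-\beta}\,dx$. Also $m_a(0,\beta)\le2e^{-\kappa^2/8}$. Differentiation under the integral gives, uniformly as $p\to0$ and $\kappa\to\infty$,
\begin{equation}\label{eq:m}
\partial_pm_a=a^\beta I(\beta)+o(1),\qquad\partial_\beta m_a=p\big\{\partial_\beta(a^\beta I(\beta))+o(1)\big\}.
\end{equation}
Consider the smallest rectangle containing the values of $(\log p,\beta_j)$ on $U$. There $n^{-C}\le p=o(1)$. So $\log m_a$ differs from $\log p+\beta\log a+\log I(\beta)$ by a function whose gradient is $o(1)$. Using $a=1,2$, we get $|\Delta\log p|+|\Delta\beta_j|\le c\max_a|\Delta\log m_a|$. Solving the definition of $p$ for $b_j$ yields
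\begin{equation}\label{eq:invS}
|\Delta\theta_j|\lesssim|\Delta d_j|+P_j^{-1}\max_a|\Delta\E S_{j,a}^0|.
\end{equation}

\underline{The Gaussian statistics.} Let $j\in\cG$ be active. Define $Q_h^0$ like $Q_h$, with $\wt G(\psi_{h,y})$ in place of $\wh G_{h,y}$. Restricting this coefficient to the indices $0,\dots,n$ changes it negligibly. Theorem \ref{thm:rec}(ii) and locality give
\begin{equation}\label{eq:varQ}
\Var Q_h\lesssim n/h,\qquad\Var(Q_h-Q_h^0)\lesssim\kappa^{-\beta_*}n/h.
\end{equation}
Let $v(h)=\Var\wt G(\psi_{h,y})$, so that $v(h)\le cN(h)^2$. Each summand of $Q_h^0$ has mean $\exp\{-v(h)/(2N(h)^2)\}$. Thus $|\Delta v(h)|\le cN(h)^2(h/n)|\Delta\E Q_h^0|$.

By \eqref{eq:spec}, the part of $v(2^lh_j)$ that depends on $\theta$ is $\sum_{i\in\cG}\alpha_i(x_i^l+e_l(x_i))$. Here $x_i=4^{H_i}$, and $\alpha_i$ is $\sigma_i^2h_j^{2H_i}$ times a smooth positive function of $H_i$. The functions $e_l$ come from the terms $m\ne0$ in \eqref{eq:spec}. Since $h_j\ge W$, they tend to zero with all derivatives, locally uniformly on $(1,4)$.

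Apply Lemma \ref{lem:interp} to $\nu=\sum_i(\alpha_i\delta_{x_i}-\alpha_i'\delta_{x_i'})$. With $f=e_l$, it shows that $\max_{l<2q}|\nu(x^l)|\le2\max_{l<2q}|\Delta v(2^lh_j)|$. Next take for $f$ a cutoff isolating component $j$, and this cutoff multiplied by $x-x_j'$. We obtain
\[
|\Delta\alpha_j|+\alpha_j|\Delta x_j|\le c\max_{l<2q}|\Delta v(2^lh_j)|.
\]
Since $\sqrt{n/h_j}\,\alpha_j/N(h_j)^2\approx n_j^{1/2}$, it follows that
\begin{equation}\label{eq:invQ}
n_j^{1/2}|\Delta\theta_j|\lesssim\max_{h=2^lh_j,\ l<2q}\sqrt{h/n}\;|\Delta\E Q_h^0|.
\end{equation}

\underline{Conclusion.} By the bound for $\check d_j$, \eqref{eq:varS}, \eqref{eq:varQ} and Chebyshev's inequality, the true parameter is compatible with probability tending to one, uniformly on $U$. It remains to bound $D=D(\theta,\theta')$ for two compatible parameters. Inactive components contribute $\lesssim1$, and so do the terms $n_j^{1/\beta_j^0}|\Delta d_j|$.

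For active $j\in\cS$, \eqref{eq:compat} gives $|\Delta\E S_{j,a}|\lesssim\sqrt{P_j}$. Lemma \ref{lem:chain}, applied to $S_{j,a}-S_{j,a}^0$, then gives $|\Delta\E S_{j,a}^0|\lesssim\sqrt{P_j}(1+D/\kappa)$. Let $\beta^*<2$ be an upper bound for the $\beta_j^0$, $j\in\cS$. By \eqref{eq:invS},
\begin{equation}\label{eq:DS}
D_\cS\lesssim\kappa+\kappa^{\beta^*/2-1}D.
\end{equation}

Let $\theta''$ have the Gaussian parameters of $\theta$ and the stable parameters of $\theta'$. Apply Lemma \ref{lem:chain} to $Q_h$ between $\theta$ and $\theta''$, and to $Q_h-Q_h^0$ between $\theta''$ and $\theta'$. Since $\E Q_h^0$ depends only on the Gaussian parameters, \eqref{eq:compat}, \eqref{eq:varQ} and \eqref{eq:invQ} give
\begin{equation}\label{eq:DG}
D_\cG\lesssim1+D_\cS+\kappa^{-\beta_*/2}D_\cG.
\end{equation}
Combining \eqref{eq:DS} and \eqref{eq:DG}, we find
\[
D\le W^C\big\{\kappa+(\kappa^{\beta^*/2-1}+\kappa^{-\beta_*/2})D\big\}.
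\]
For small $\eta$ the last term can be absorbed, so $D\lesssim\kappa$. Thus $|\Delta\theta_j|\lesssim\kappa^3n^{-\gamma_j/2}$ and $|\Delta d_j|\lesssim\kappa^2n^{-\gamma_j/\beta_j^0}$. As $U$ is bounded, this proves \eqref{eq:upper}.

The choice of a compatible parameter can be made measurable. For each $\theta$, \eqref{eq:compat} defines an open set of values of the statistics. Countably many of these sets have the same union as all of them, and we take the first that applies. Finally, replace each coordinate of the estimator by its conditional median given the data. This removes the dependence on $\Xi$ and at most doubles the error probability for each coordinate.
\end{proof}

\subsection{Removing the localization}

\begin{proof}[Proof of Theorem \ref{thm:adapt}]
Positivity of the $\gamma_j$ follows from Proposition \ref{prop:gamma}. Let $\pi(\theta)$ consist of all coordinates other than the $b_j$. For small $\eta$, the set $U$ restricts points of $\mathbf K$ only through $\pi$. Cover $\mathbf K$ by the interiors of finitely many such sets, constructed for $\delta/2$ and so small that the rate exponents vary by less than $\delta/2$ on each. By the Lebesgue number lemma, it suffices to estimate $\pi(\theta)$ to within a fixed accuracy.

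We show that any $\theta^0,\theta^1$ with $\pi(\theta^0)\ne\pi(\theta^1)$ have neighbourhoods between which there is a consistent test. This is enough. Indeed, finitely many such products of neighbourhoods cover all pairs in $\mathbf K$ whose projections are at least the given distance apart. Run these tests and delete each rejected neighbourhood. With probability tending to one, the true parameter survives and every distant parameter is deleted.

\underline{The case $\rho<1$.} We use ergodicity, as suggested in \cite{MP}. In the original time scale,
\[
\E\cos(vX_l)=\exp\Big(-\sum_jc_j(\theta)|v|^{\beta_j}l^{\beta_jH_j}\Big),
\]
with continuous $c_j>0$. For some $v\in\R$ and some positive integer $l$, this differs between $\theta^0$ and $\theta^1$. The increments over consecutive intervals of length $l$ form an ergodic moving average, and $n\Delta_n\to\infty$. So the corresponding sample mean is consistent. Rounding the times to the grid changes it by $o(1)$ in $L^1$, by stationarity of the increments and continuity in probability. This gives the test.

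\underline{The case $\rho=1$, $\cG=\emptyset$.} Compute the noise profile for the combined list of the components of $\theta^0$ and $\theta^1$. All its exponents are positive by Proposition \ref{prop:gamma}(iii). Take $\epsilon$ small in terms of them. Components with the same $d$ have the same $z_i$ and $h_i$. We merge them into one type, with the larger $\lambda_i$. Then \eqref{eq:N1}, \eqref{eq:N2} and the bounds of Step 2 in the proof of Theorem \ref{thm:rec} hold near both parameters.

Consider any count constructed like $S_{j,a}$, with $p\to0$. By \eqref{eq:m} and the comparison preceding \eqref{eq:varS}, it satisfies
\begin{equation}\label{eq:lln}
S_{j,a}=\big(a^{\beta_j}I(\beta_j)+o_\PP(1)\big)Mp+O_\PP(1).
\end{equation}
Suppose first that the two parameters have the same exponents $d_j$. Then the proof of Theorem \ref{thm:rec} applies near both, and $Mp\to\infty$. Hence $S_{j,2}/S_{j,1}\to2^{\beta_j}$ in probability. Some $\beta_j$ differs, which gives the test.

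Otherwise let $d_j$ be the smallest exponent that is not shared, and suppose that it belongs to $\theta^0$. If $\theta^1$ has an exponent congruent to $d_j$ modulo $\Z$, it equals $d_j+r$ with $r\ge1$. If it has none, put $r=0$. The identity
\[
\Psi(t,d-a)=(-1)^a\partial_t^a\Psi(t,d),\qquad a=1,2,\dots,
\]
lets us represent every type in $\nu$ by time derivatives at the largest exponent of its congruence class. Proposition \ref{prop:sparse} then applies. Each type preceding $j$ is alone in its class, so the induction for these types is unchanged.

At $h=h_j$, apply Step 5 to a smooth function $f(t)$ supported in $[-1,1]$, multiplied by the cutoff for the class of $j$. This estimates, with error $\lesssim N(h)$, the variables
\[
\pm\sigma_j\Gamma(1+d_j)h^{d_j}\int f^{(r)}(t/h-m)\,dZ_t^j
\]
near $\theta^0$. Near $\theta^1$ it estimates zero if $r=0$. If $r\ge1$, it estimates the analogous variables for the other component of the class, with $f$ in place of $f^{(r)}$.

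Let $S(f)$ be the count of these estimates at the threshold $\kappa N(h)$, with $a=1$. It satisfies \eqref{eq:lln}. Near $\theta^0$, $p$ is proportional to $\int|f^{(r)}|^{\beta}$ and $Mp/W\to\infty$, by \eqref{eq:N2}. If $r=0$, then $S(\chi)=0$ w.h.p.\ near $\theta^1$, which gives the test. If $r\ge1$, then near $\theta^1$ the number $p$ is proportional to $\int|f|^\beta$. Take $f(t)=\chi(t)\cos(Lt)$ with a large constant $L$. Then $|f|\le\chi$, whereas $\int|f^{(r)}|^\beta\ge4\int|\chi^{(r)}|^\beta$ for all relevant $\beta$. The event $S(f)>2S(\chi)+W$ thus has probability tending to one near $\theta^0$ and to zero near $\theta^1$.
\end{proof}

\end{document}
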